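\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Heegaard surfaces in non-Haken 3--manifolds]{Heegaard surfaces in non-Haken 3--manifolds: a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao Li showed that the irreducible Heegaard splittings of a closed orientable non-Haken 3--manifold fall into finitely many isotopy classes. We give a short proof. Like Li, we start from finitely many branched surfaces carrying no normal sphere or torus. We then show, by counting and cut-and-paste alone, that among infinitely many strongly irreducible Heegaard surfaces some two differ by an incompressible surface.
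\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Heegaard splitting $M=H_1\cup_SH_2$ of a closed orientable 3--manifold is \emph{irreducible} if no essential curve of $S$ bounds a disk on both sides. It is \emph{strongly irreducible} if every compressing disk in $H_1$ meets every compressing disk in $H_2$. Casson and Gordon found Haken manifolds with strongly irreducible splittings of unbounded genus; see \cite{MSS}. Our purpose is to give a short proof of Li's theorem that non-Haken manifolds behave differently.

\begin{theorem}[Li \cite{L2}]\label{main}
If $M$ is a closed orientable non-Haken 3--manifold, then the set of isotopy classes of irreducible Heegaard splittings of $M$ is finite.
\end{theorem}

We know of two earlier proofs. Li takes a limit of Heegaard surfaces and shows that it is an essential measured lamination. Colding and Gabai \cite{CoG} treat hyperbolic manifolds by means of minimal surfaces and negatively curved branched surfaces. They obtain a computable bound, which we do not. Families of the form $H+nK$ were handled by Moriah, Schleimer and Sedgwick \cite{MSS}.

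We deduce Theorem~\ref{main} from a statement that also covers Haken manifolds. Kalelkar \cite{Ka} derived a version of it from \cite{CoG}, in which some Heegaard surfaces are replaced by associated one-sided surfaces.

\begin{theorem}\label{Tsum}
Let $M$ be closed, orientable, irreducible, atoroidal and not Seifert fibered. There are finitely many strongly irreducible Heegaard surfaces $S_1,\dots,S_k$ such that every strongly irreducible Heegaard surface of $M$ is isotopic to some $S_i$ or to a Haken sum $S_i+K$, where $K$ is a closed orientable incompressible surface.
\end{theorem}

Apart from the basic facts about branched surfaces, the proof of Theorem~\ref{Tsum} quotes two results, both of which are also quoted in \cite{L2}. One is Scharlemann's no-nesting lemma. The other is the theorem of \cite{L1} that supplies the branched surfaces. That theorem is substantial and we do not reprove it, but it holds equally in the Casson--Gordon examples and so gives no bound on genus. Nothing proved in \cite{L2} or \cite{CoG} is used.

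Here is the argument. Given infinitely many Heegaard surfaces carried by one branched surface, we write a subsequence as $S_n=S_0+K_n$. Every ball of a certain fixed radius in $K_n$ has positive genus. So if the $K_n$ are compressible, they compress along a fixed curve $\gamma$ in a fixed subsurface $P$, with handles on both sides of $\gamma$. Near $P$ the surface $S_n$ is a tall staircase, and the handles show that such a staircase cannot occur in a strongly irreducible Heegaard surface.

The closest earlier work is \cite{CoG}, and our outline follows theirs. They use Plante's growth estimate \cite{Pl} to bound the amount of splitting, pass to a sub-branched surface on which the weights are large, and cut a compressing disk into two monogons. Their section~7 proposes a combinatorial version, conditional on a conjecture. The construction of a disk from two monogons and a band is due to Li \cite{L2}. The staircase picture and the passage to a separating curve come from \cite{MSS}.

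Two observations make the present proof shorter. The first is that the growth estimate produces \emph{handles}, and not merely essential curves. With a handle available, a mod~2 intersection count decides in which handlebody a curve bounds a disk, so we never examine how the interior of a disk meets the Heegaard surface. This replaces the helix-turn-helix bands and the long case analysis of \cite{L2}. The second is that one choice of subsequence makes all weights tend to infinity after any bounded amount of splitting. Thus we split only once, and need no splitting procedure whose properties pass to sub-branched surfaces, as in \cite{CoG}. We use no limit lamination, no theory of essential laminations or incompressible branched surfaces, and no geometry.

Section~\ref{Sbranch} contains the quoted results and a remark on weights. We find the handles in section~\ref{Shandle} and the curve $\gamma$ in section~\ref{Sdisk}. Staircases are ruled out in section~\ref{Sstair}, and both theorems are proved in section~\ref{Smain}.

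\section{Branched surfaces and weights}\label{Sbranch}

\begin{notation}
The manifold $M$ is closed, connected and orientable, and $int(X)$ is the interior of $X$. Surfaces are embedded and may be disconnected. A nonempty closed orientable surface is \emph{incompressible} if it has no sphere component and no compressing disk. By an innermost disk argument, each of its components is then incompressible.
\end{notation}

\begin{lemma}[Lemma 2.2 of \cite{S}]\label{Lnest}
Let $M=H_1\cup_SH_2$ be strongly irreducible. If a curve in $S$ bounds an embedded disk in $M$ that is transverse to $S$, then it bounds a disk in $H_1$ or in $H_2$.
\end{lemma}

\begin{theorem}[Theorem 1.3 of \cite{L1}]\label{Tbranch}
Let $M$ be irreducible, atoroidal and not Seifert fibered. There are a triangulation of $M$ and finitely many branched surfaces with the following properties.
\begin{enumerate}
\item Each is assembled from normal disks and at most one almost normal piece.
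\item Every strongly irreducible Heegaard surface is isotopic to a normal or almost normal surface fully carried by one of them.
\item None of them carries a normal sphere or a normal torus.
\end{enumerate}
\end{theorem}

We recall some standard facts; see \cite{FO} or sections 2 and 3 of \cite{L1}. A branched surface $B$ has a neighborhood $N(B)$ fibered by intervals, with horizontal boundary $\partial_hN(B)$ and vertical boundary $\partial_vN(B)$. An isotopy along the fibers is called \emph{vertical}. Up to vertical isotopy, closed surfaces carried by $B$ correspond to non-negative integer solutions of the branch equations, and we identify a surface with its vector of weights. Addition of vectors corresponds to the canonical cutting and pasting, or Haken sum. A surface $K$ with even weights bounds a thin $I$--bundle over $K/2$, so it is orientable. The sectors on which a surface has positive weight form a sub-branched surface that fully carries it.

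By an \emph{integral form} we mean a homogeneous linear function of the weights with integer coefficients. Fix a smooth triangulation of $B$ with the branch locus in its 1--skeleton. Let $K$ be a closed surface carried by $B$, and $p$ a point on an oriented fiber. The \emph{height} $h_K(p)$ is the number of points of $K$ preceding $p$ on the fiber, plus $1/2$ if $p\in K$.

\begin{lemma}\label{Lheight}
Let $c$ be a piecewise linear path in $B$, and orient the fibers over its endpoints. There are a sign $\epsilon$ and an integral form $\ell$ such that
$$h_K(q)=\epsilon\,h_K(p)+\ell(K)$$
whenever $K$ is a closed surface carried by $B$ and $p,q$ are the ends of a lift of $c$ to $N(B)$ that lies in $K$ or misses $K$.
\end{lemma}
\begin{proof}
Over an open simplex, $K$ is a stack of parallel sheets and the height is constant along the lift. When $c$ passes from a simplex to one of its faces, the fiber becomes a subinterval of a possibly longer fiber. The height then increases by the number of sheets preceding this subinterval, which in the local model of $B$ is a sum of weights. Reversing the orientation of a fiber replaces $h$ by $w-h$, where $w$ is again a sum of weights. The lemma follows by composing these changes and their inverses.
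\end{proof}

To \emph{split} $B$ along a compact surface $F\subset N(B)$ transverse to the fibers is to remove a thin $I$--bundle over $F$ from $N(B)$. After a small perturbation, what remains is a fibered neighborhood $N(B')$.

\begin{corollary}\label{Csplit}
Suppose each component of $F$ meets $\partial_vN(B)$. Then the weights on $B'$ of a closed surface $K$ carried by $B'$ are fixed integral forms in its weights on $B$.
\end{corollary}
\begin{proof}
Each weight on $B'$ is the difference of the heights of two points, each of which lies in $F$ or is an endpoint of a fiber of $N(B)$. At an endpoint, or at a point of $\partial_vN(B)$, the height is a possibly empty sum of weights. Any point of $F$ is joined to $\partial_vN(B)$ by a path in $F$. This path misses $K$, so Lemma~\ref{Lheight} applies.
\end{proof}

\section{Handles in carried surfaces}\label{Shandle}

A closed surface carried by $B$ inherits a triangulation, with vertex degrees bounded in terms of $B$. We measure distances between vertices by counting edges. The \emph{$\rho$--neighborhood} of a subcomplex is the union of the dual 2--cells of all vertices within distance $\rho$ of it. This is a compact subsurface, and it deformation retracts to the subcomplex spanned by those vertices. A \emph{$\rho$--ball} is the $\rho$--neighborhood of one vertex.

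The counting and averaging arguments in this section are discrete forms of arguments of Plante \cite{Pl}; compare Theorem~0.3 of \cite{CoG}.

\begin{lemma}\label{Lgrowth}
If $B$ has $v$ vertices and $d$ oriented edges, then a $\rho$--ball in a closed surface $K$ carried by $B$ has at most $2v(2\rho+1)^d$ vertices.
\end{lemma}
\begin{proof}
Orient the fibers over the vertices of $B$, and let $\ell_e$ be the form that Lemma~\ref{Lheight} assigns to the oriented edge $e$. A vertex within distance $\rho$ of $p$ has height $\pm h_K(p)+\sum_e n_e\ell_e(K)$ for some integers $n_e$ with $|n_e|\le\rho$. A vertex of $K$ is determined by its height and its image in $B$.
\end{proof}

\begin{lemma}\label{Lhandle}
Suppose $B$ carries no sphere or torus. There is an integer $r\ge1$ such that every $r$--ball in every closed orientable surface carried by $B$ has positive genus.
\end{lemma}
\begin{proof}
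Otherwise, for each $j$, some such surface contains a planar $2j$--ball. Let $n(\rho)$ be the number of vertices in the concentric $\rho$--ball. No component is a sphere, so the $2j$--ball is not a whole component, and $n(\rho)>\rho$ for $\rho\le2j$. By Lemma~\ref{Lgrowth}, the product of the ratios $n(\rho)/n(\rho-1)$ for $j<\rho\le2j$ is bounded by a polynomial in $j$. Hence the smallest of these ratios tends to $1$. We obtain planar balls $Q_j$ with $n_j\to\infty$ vertices, of which only $o(n_j)$ are at maximal distance from the center. So $Q_j$ has $o(n_j)$ boundary circles, and planarity gives $\chi(Q_j)=o(n_j)$.

For each simplex $\sigma$ of $B$, count the simplices over $\sigma$ spanned by vertices of $Q_j$, and divide by $n_j$. Along a subsequence these numbers converge to limits $x(\sigma)\ge0$, whose sum over the vertices of $B$ is $1$. The simplex counts of a closed carried surface satisfy two kinds of relations.
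\begin{enumerate}
\item The count over an edge is the sum of the counts over the triangles on either one of its two sides.
\item The count over a vertex is the sum of the counts over the triangles containing a fixed generic tangent direction at that vertex.
\end{enumerate}
Both hold for $Q_j$ with error $o(n_j)$, so they hold exactly for $x$. By (1), $x$ is a solution of the branch equations. Together, (1) and (2) express the Euler characteristic as an integral form $\chi$, and $\chi(x)=\lim\chi(Q_j)/n_j=0$.

The branch equations and the equation $\chi=0$ have integer coefficients, so they have a non-zero solution in non-negative even integers. This is a closed orientable surface with $\chi=0$. One of its components is a sphere or a torus, a contradiction.
\end{proof}

\section{Compressing disks near the horizontal boundary}\label{Sdisk}

In this section $B$ carries no sphere or torus, $r$ is given by Lemma~\ref{Lhandle}, and $K$ is fully carried by $B$ with even weights. After a vertical isotopy, $\partial_hN(B)\subset K$. Let $X$ be the closure of the complement of the $I$--bundle over $K/2$, so that $\partial X=K$. Then $X=G\cup J$, where $G=M-int(N(B))$ and $J\subset N(B)$ is an $I$--bundle over a compact surface $F$. The part of $J$ over $\partial F$ is $G\cap J=\partial_vN(B)$. We regard $F$ as the middle surface of $J$. It inherits a triangulation, and $K-int(\partial_hN(B))$ is a simplicial double cover of $F$.

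Let $F_\rho$ be the $\rho$--neighborhood of $\partial F$ in $F$, and let $G_\rho$ be the union of $G$ and the part of $J$ over $F_\rho$. Then $P_\rho=K\cap G_\rho$ is the $\rho$--neighborhood of $\partial_hN(B)$ in $K$.

\begin{definition}
Let $\gamma$ be a simple closed curve in the interior of a compact connected orientable surface $P$. The pair $(P,\gamma)$ is \emph{admissible} if $\gamma$ cuts $P$ into two parts of positive genus, and each part that meets $\partial P$ has genus at least two.
\end{definition}

\begin{proposition}\label{Pdisk}
If $K$ is compressible, there is a properly embedded disk $D\subset G_{8r}$ with boundary in a component $P$ of $P_{8r}$ such that $(P,\partial D)$ is admissible.
\end{proposition}
\begin{proof}
We first find a compressing disk in $G_{2r}$, by an argument in the style of \cite{FO}. Let $F'$ be the union of $F_r$ and the disk components of $\overline{F-F_r}$. Such a disk lifts to $K$, and the lift contains no $r$--ball. So it has no vertex at distance more than $2r$ from $\partial F$, and $F'\subset F_{2r}$.

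Let $G'$ be the union of $G$ and the part of $J$ over $F'$, and put $J'=\overline{X-G'}$ and $P'=K\cap G'$. Then $A=G'\cap J'$ is a union of vertical annuli. Every component of $P'$ contains an $r$--ball and so has positive genus, and no component of $K\cap J'$ is a disk. Therefore every curve of $\partial A=\partial P'$ is essential in $K$.

The horizontal boundary of an $I$--bundle is $\pi_1$--injective, so $K$ compresses in $X$. Choose a compressing disk $D\subset X$, transverse to $A$, for which $D\cap A$ has the fewest components. The usual surgeries on $D$ show that no circle or arc of $D\cap A$ is trivial in $A$. There is no essential circle either. Indeed, an innermost subdisk of $D$ together with half of an annulus of $A$ would give, after a small push, a compressing disk missing $A$.

Suppose $D\cap A$ contains an arc. An outermost one spans an annulus $A_0\subset A$ and cuts off a disk $E$ from $D$. The curve $\partial E$ meets the middle surface of $J'$ exactly once, so $E$ cannot lie in $J'$. Thus $E\subset G'$. Boundary compressing $A_0$ along $E$ gives a disk in $G'$ that misses $A$, and its boundary $c$ cobounds a pair of pants in $P'$ with $\partial A_0$. If $c$ bounded a disk in $K$, that disk would contain no curve of $\partial P'$, and a component of $P'$ would be an annulus. So $c$ is essential, contrary to the choice of $D$. Hence $D$ misses $A$. It cannot lie in the $I$--bundle $J'$, so $D\subset G'\subset G_{2r}$.

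Let $P$ be the component of $P_{8r}$ containing $\gamma=\partial D$, and let $P^*$ be a component of $P$ cut along $\gamma$. Suppose $P^*$ meets $\partial P$. A path in $P^*$ from $\gamma$ to $\partial P$ visits the dual cells of vertices at distances $4r$ and $7r$ from $\partial_hN(B)$. The $r$--balls about these vertices have disjoint interiors, lie in $P_{8r}$ and miss $\gamma$. So $P^*$ has genus at least two.

If $\gamma$ separates $P$, a part that misses $\partial P$ has positive genus because $\gamma$ is essential, and we are done. If $\gamma$ does not separate, then $P^*$ has positive genus even when $P$ is closed, since $P$ is not a torus. In this case replace $D$ by the band sum of two parallel copies of $D$ along a curve that crosses $\gamma$ once. The new boundary cuts $P$ into a once-punctured torus and a surface with the same genus as $P^*$.
\end{proof}

\section{Staircases}\label{Sstair}

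\begin{definition}
Let $P$ be a compact surface and $f:P\to\mathbb{R}/\mathbb{Z}$ a smooth map. The surface
$$\widetilde P=\{(x,t)\in P\times\mathbb{R}:\ t\equiv f(x) \bmod 1\}$$
is an infinite cyclic cover of $P$, possibly disconnected. An \emph{$f$--staircase of height $m$} for a surface $S\subset M$ is an embedded product $P\times[0,m]\subset M$ that meets $S$ exactly in $\widetilde P\cap(P\times[0,m])$. It is \emph{capped along} a curve $\gamma\subset P$ if $\gamma\times\{0\}$ bounds a disk $D$ that meets the product only in $\partial D$.
\end{definition}

\begin{proposition}\label{Pstair}
Fix an admissible pair $(P,\gamma)$ and a map $f:P\to\mathbb{R}/\mathbb{Z}$. If $m$ is large, no strongly irreducible Heegaard surface has an $f$--staircase of height $m$ capped along $\gamma$.
\end{proposition}
\begin{proof}
Only the homotopy class of $f$ matters. Indeed, let $g$ be a real function on $P$ and $k>\max|g|$ an integer. The shear $(x,t)\mapsto(x,t-g(x)+k)$ gives an $(f+g)$--staircase of height $m-2k$ inside an $f$--staircase of height $m$, and the cap extends by a vertical annulus.

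Suppose a strongly irreducible splitting $H_1\cup_SH_2$ has such a staircase. After a small perturbation near $D$, the disk $\widehat D=D\cup(\gamma\times[0,m])$ is transverse to $S$. Let $P_+$ and $P_-$ be the two parts of $P$, and let $s$ be the degree of $f$ on $\gamma$.

\medskip
\noindent\underline{\textbf{Case 1}}. $s=0$.
\medskip

Let $\tilde\gamma\subset\widetilde P$ be a closed lift of $\gamma$. We claim that there is a compact connected subsurface $Q\subset\widetilde P$ in which $\tilde\gamma$ either is non-separating or has positive genus on both sides.

If $f$ is null-homotopic on neither part, choose a loop in each part, based at the same point of $\gamma$ and otherwise missing $\gamma$, so that the two loops have the same non-zero degree. Their lifts from $\tilde\gamma$ end at a common point off $\tilde\gamma$, so $\tilde\gamma$ is non-separating in a suitable $Q$. Otherwise, say $f$ is null-homotopic on $P_-$. Then every lift of $\gamma$ has a copy of $P_-$ on its negative side. The positive side of $\tilde\gamma$ either is a copy of $P_+$, or leads to another lift of $\gamma$ and so to another copy of $P_-$. This proves the claim.

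Since $m$ is large, we may translate $Q$ into $P\times[1,m-1]$. Then $Q$ is a proper subsurface of the connected surface $S$, so $\partial Q\neq\emptyset$. By the claim, $\tilde\gamma$ is essential in the closed surface obtained by capping off $Q$ with disks. The space $Q/\partial Q$ is this closed surface with finitely many points identified, so $\tilde\gamma$ is not null-homotopic in $Q/\partial Q$.

For either sign, the set $\{(x,t\pm u):(x,t)\in Q,\ 0<u<1\}$ is a copy of $Q\times(0,1)$. It is closed in $M-S$, with frontier $\partial Q\times(0,1)$. Projecting it to $Q$ and collapsing everything else to a point gives a continuous map $M-S\to Q/\partial Q$. Hence neither push-off of $\tilde\gamma$ is null-homotopic in $M-S$. But $\tilde\gamma$ bounds a subdisk of $\widehat D$, and this contradicts Lemma~\ref{Lnest}.

\medskip
\noindent\underline{\textbf{Case 2}}. $s\ne0$.
\medskip

Now $\gamma$ is not null-homologous in $P$, so both parts meet $\partial P$ and have genus at least two. The mapping class group of a once-punctured surface of genus two acts on $H^1$ as $Sp(4,\mathbb{Z})$, which is transitive on primitive vectors. So every integral class vanishes on some handle. Thus $P_\pm$ contains simple closed curves $a_\pm$ and $b_\pm$ that cross once and on which $f$ has degree zero.

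Join $a_-$ to $a_+$ by an arc $\alpha$ that misses $b_\pm$, meets $a_\pm$ only at its ends, and crosses $\gamma$ at a single point $x_0$. Let $Y$ be the union of $\alpha$ and the four curves. Changing $f$ by a homotopy, we may assume that $f=0$ on $Y$ and that $f|_\gamma$ is a covering map. Then $S$ meets $Y\times[0,m]$ in the integer levels, and meets $\gamma\times[0,m]$ in $|s|$ spirals running from bottom to top.

Let $\beta$ be an arc of $S\cap\widehat D$ containing a spiral. If $m>3|s|$, then $\beta$ crosses $\{x_0\}\times(0,m)$ at least three times. Let $i<j<k$ be the heights of three consecutive crossings, and put $I_+=[i,j]$ and $I_-=[j,k]$. The segment $\{x_0\}\times I_\pm$ meets $\beta$ only at its endpoints. So, together with a subarc of $\beta$, it bounds a disk $E_\pm$ in one of the two halves into which $\beta$ cuts $\widehat D$.

Slide $E_\pm$ a little along $\alpha$ into a parallel copy of $\widehat D$ on the side of $P_\pm$, keeping the subarc of $\beta$ in $S$. Extend it by the rectangle $\alpha_\pm\times I_\pm$, where $\alpha_\pm\subset\alpha$ runs from this copy to $a_\pm$. The extended disk $E'_\pm$ is transverse to $S$. It meets the annulus $A_\pm=a_\pm\times I_\pm$ in one vertical arc of $\partial E'_\pm$, and the rest of $\partial E'_\pm$ lies in $S$. Cut $A_\pm$ along this arc and attach two parallel copies of $E'_\pm$. The result is an embedded disk transverse to $S$, and its boundary $c_\pm\subset S$ is a band sum of the two curves of $\partial A_\pm$. By Lemma~\ref{Lnest}, each of $c_+$ and $c_-$ bounds a disk in a handlebody. The two curves are disjoint, because $A_+\cup E'_+$ and $A_-\cup E'_-$ are disjoint.

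Label the handlebodies so that $Y\times[j,j+1]\subset H_1$ and $Y\times[j-1,j]\subset H_2$. The curve $c_+$ meets $b_+\times[0,m]$ in just two points, at heights $i$ and $j$. So it crosses the boundary of the annulus $b_+\times[j,j+1]\subset H_1$ exactly once. But the boundaries of two transverse properly embedded surfaces in $H_1$ meet in an even number of points. Hence $c_+$ bounds no disk in $H_1$. It is therefore essential in $S$ and bounds a disk in $H_2$. In the same way, $c_-$ crosses the boundary of $b_-\times[j-1,j]\subset H_2$ exactly once, so it is essential and bounds a disk in $H_1$. This contradicts strong irreducibility.
\end{proof}

\section{Proof of the main theorem}\label{Smain}

\begin{theorem}\label{Tdiff}
Let $\{S_n\}$ be an infinite sequence of strongly irreducible Heegaard surfaces carried by a branched surface $B\subset M$, with distinct weight vectors. Suppose every sphere or torus carried by $B$ passes through a sector on which the weights of the $S_n$ are bounded. Then $S_j=S_i+K$ for some $i<j$ and some incompressible surface $K$ carried by $B$.
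\end{theorem}
\begin{proof}
Pass to a subsequence whose weight vectors are congruent mod~2. Among its infinite subsequences choose one whose affine hull has the least dimension. Call it $S_0,S_1,\dots$, and put $K_n=S_n-S_0$. If an integral form takes some value at infinitely many $S_n$, then these $S_n$ span the whole affine hull, so the form is constant on the sequence. Therefore, for every integral form $\ell$,
\begin{equation}\tag{$*$}\label{dich}
\text{either } \ell(K_n)=0 \text{ for all } n, \quad\text{or}\quad |\ell(K_n)|\to\infty .
\end{equation}
The coordinates of $K_n$ are bounded below, so each is identically zero or tends to $+\infty$. Thus, for large $n$, $K_n$ is a nonempty closed surface with even weights, fully carried by a fixed sub-branched surface $B^-$. We take $N(B^-)\subset N(B)$ with the induced fibers. By hypothesis $B^-$ carries no sphere or torus. It suffices to derive a contradiction from the assumption that all these $K_n$ are compressible.

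Apply section~\ref{Sdisk} to $B^-$ and $K_n$. The curves $\partial F$ are the cores of $\partial_vN(B^-)$, so the number of cells in $F_{8r}$ is bounded independently of $n$. Hence there are only finitely many possibilities for $F_{8r}$ up to vertical isotopy. Keeping $S_0$ and passing to a further subsequence, we may assume that $F_{8r}$, $G_{8r}$ and $P_{8r}$ do not depend on $n$. Proposition~\ref{Pdisk}, applied to any one $K_n$, gives a disk $D\subset G_{8r}$ and an admissible pair $(P,\gamma)$ with $\gamma=\partial D$.

Split $B^-$ along $F_{8r}$ to obtain $B'$, so that $N(B')=M-int(G_{8r})$ and $P$ is a component of $\partial_hN(B')=P_{8r}$. The weights of $K_n$ on $B'$ are positive, since $P_{8r}\subset K_n$. By Corollary~\ref{Csplit} and \eqref{dich}, they all tend to infinity.

Fix a position of $S_0$ in $N(B)$ that is transverse to $P$ and to $\partial P$. Take a collar $P\times[0,1]\subset N(B')$ of $P=P\times\{0\}$ along the fibers. If the collar is thin enough, $S_0$ meets it in ramps lying over disjoint strips in $P$, one along each component of $S_0\cap P$. Each ramp is the graph of a function that rises from $0$ to $1$ across its strip. Define $f:P\to\mathbb{R}/\mathbb{Z}$ to be this function on each strip and $0$ elsewhere, and smooth it. Note that $P$, $\gamma$ and $f$ do not depend on $n$.

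Let $m$ be given by Proposition~\ref{Pstair}, and rescale the collar to $P\times[0,m+2]$. Choose $n$ so that all weights of $K_n$ on $B'$ exceed $2m+6$. Then the first $m+3$ sheets of $K_n$, counted from $P$ along the fibers, are parallel copies of $P$. After a vertical isotopy of $K_n$ in $N(B')$, it meets the collar exactly in $P\times\{0,1,\dots,m+2\}$.

Now form $S_n=S_0+K_n$. Over each strip, the cutting and pasting joins level $k$ on the low side of the ramp to level $k+1$ on the high side. So, after a vertical isotopy, $S_n$ meets $P\times[1,m+1]$ exactly in the set $t\equiv f(x)$. This is an $f$--staircase of height $m$, capped along $\gamma$ by $D\cup(\gamma\times[0,1])$. This contradicts Proposition~\ref{Pstair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsum}]
Let $B$ be one of the branched surfaces of Theorem~\ref{Tbranch}, and let $\mathcal{H}$ be the set of normal or almost normal strongly irreducible Heegaard surfaces that it fully carries. If a sector contains an almost normal piece, every member of $\mathcal{H}$ has weight one there. A carried surface that passes through no such sector is normal, and so is not a sphere or a torus. Hence Theorem~\ref{Tdiff} applies to every infinite sequence of distinct members of $\mathcal{H}$.

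Choose members of $\mathcal{H}$ one at a time, so that each is neither an earlier choice nor the sum of an earlier choice and an incompressible surface. By Theorem~\ref{Tdiff} this process stops. The surfaces chosen for the finitely many $B$ are the required $S_1,\dots,S_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We make the same reductions as \cite{L2}. If $M$ is reducible, all of its splittings are reducible \cite{H}. If $M$ is an irreducible non-Haken Seifert fiber space, it has finitely many irreducible splittings by the classification in \cite{W, BO, BCZ, M, MSch}. Otherwise Theorem~\ref{Tsum} applies to $M$. Since $M$ contains no incompressible surface, it has only finitely many strongly irreducible splittings up to isotopy. By \cite{CG}, every irreducible splitting of a non-Haken manifold is strongly irreducible.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{Tdiff} can be seen in the Casson--Gordon examples. There the Heegaard surfaces have the form $S_0+2n\Gamma$ for an incompressible surface $\Gamma$ of genus two; see \cite{L2, MSS}.
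\end{remark}

\end{document}
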